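\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\BBC}{\mathrm{BBC}}
\newcommand{\B}{\mathcal{B}}

\title{Highly edge-connected backbones that realize the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-backbone coloring of a graph $G$ with a spanning subgraph $H$ is a
proper coloring of $G$ by positive integers in which the ends of each edge of
$H$ differ by at least $q$. Araujo, Cezar and Silva proved that every connected
graph of chromatic number $\chi$ has a connected backbone $H$ for which
$\max\{\chi,\lceil\chi/2\rceil+q\}$ colors suffice. We extend this theorem to
every edge-connectivity. Every $(2t-1)$-edge-connected graph has a
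$t$-edge-connected backbone for which
$\max\{\chi,\lceil\chi/2\rceil+q+2t-1\}$ colors suffice, and
$\max\{\chi,\lceil(\chi+3t)/2\rceil+q-1\}$ colors suffice when $\chi\ge5t$.
The hypothesis $2t-1$ is best possible, and the term $2t-1$ in the first bound
cannot be replaced by anything smaller than $t-1$. For $t=2$ we prove the sharp
bound $\max\{\chi,\lceil\chi/2\rceil+q+1\}$. For $t\ge2$, earlier results give
the bound $2\chi+q-2$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $q,t$ are positive integers. In this section
$G$ has at least two vertices. For $S\subseteq V(G)$, let $\delta(S)$ be the set
of edges of $G$ with exactly one end in $S$. For a subgraph $H$, put
$d_H(S)=|E(H)\cap\delta(S)|$. We write $[a,b]$ for the set of integers $i$ with
$a\le i\le b$.

Let $H$ be a spanning subgraph of $G$, called the \emph{backbone}. A
\emph{$q$-backbone $k$-coloring} of $(G,H)$ is a proper coloring
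$c:V(G)\to[1,k]$ of $G$ such that $|c(u)-c(v)|\ge q$ for all $uv\in E(H)$. The
least such $k$ is denoted by $\BBC_q(G,H)$. Backbone colorings were introduced
by Broersma, Fomin, Golovach and Woeginger~\cite{BFGW} as a model of frequency
assignment. For a $t$-edge-connected graph $G$, define
\[
 \B_{q,t}(G)=\min\{\BBC_q(G,H): H\text{ is a $t$-edge-connected spanning
 subgraph of }G\}.
\]
This is the number of colors needed if the backbone must stay connected after
any $t-1$ of its edges fail.

\subsection*{Previous results}

For $t=1$ the minimum is attained by a spanning tree. Its value was found by
Araujo, Cezar and Silva, who thereby answered a question of Wang, Bu, Montassier
and Raspaud~\cite{WBMR}.

\begin{theoremA}[Araujo, Cezar and Silva~\cite{ACS}]
Every connected graph $G$ satisfies
\[
 \B_{q,1}(G)=\max\{\chi(G),\lceil\chi(G)/2\rceil+q\}.
\]
\end{theoremA}

This formula is exact, so the number of colors cannot be lowered. We strengthen
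the conclusion about the backbone instead.

For $t\ge2$, the best bound we know of comes from combining two results. First,
every $(2t-1)$-edge-connected graph has a $t$-edge-connected spanning bipartite
subgraph. This follows from the maximum cut argument of Erd\H{o}s~\cite{Erdos};
see Bang-Jensen, Havet, Kriesell and Yeo~\cite[Theorem~1.3]{BHKY}. Second,
Havet, King, Liedloff and Todinca~\cite{HKLT} proved that
$\BBC_q(G,H)\le(\chi(G)+q-2)\chi(H)-q+2$. Together these give
\begin{equation}\label{eq:old}
 \B_{q,t}(G)\le 2\chi(G)+q-2
\end{equation}
for $(2t-1)$-edge-connected $G$. (For $q=2$, using only odd colors gives
$2\chi(G)-1$.)

\subsection*{New results}

We show that the bound of Theorem~A holds for every $t$, up to an additive term
that depends only on $t$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with chromatic number $\chi$, and put
\[
 K=\begin{cases}
 \max\{\chi,2t\}&\text{if }\chi\le4t,\\
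 \max\{4t,\lceil(\chi+3t)/2\rceil\}&\text{if }\chi>4t.
 \end{cases}
\]
Then $G$ has a spanning bipartite subgraph $H$ such that
$\BBC_q(G,H)\le\max\{\chi,K+q-1\}$ and
\begin{equation}\label{eq:cuts}
 d_H(S)\ge\min\{t,\lceil d_G(S)/2\rceil\}\qquad\text{for every }S\subseteq V(G).
\end{equation}
In particular, if $G$ is $(2t-1)$-edge-connected, then
\[
 \max\{\chi,\lceil\chi/2\rceil+q\}\ \le\ \B_{q,t}(G)\ \le\
 \max\{\chi,\lceil\chi/2\rceil+q+2t-1\},
\]
and if also $\chi\ge5t$, then
$\B_{q,t}(G)\le\max\{\chi,\lceil(\chi+3t)/2\rceil+q-1\}$.
\end{theorem}

The last sentence follows from the first part, from Theorem~A, and from the
inequality $K\le\lceil\chi/2\rceil+2t$. For $t=2$, a different argument gives
the optimal additive term.

\begin{theorem}\label{thm:two}
Every $3$-edge-connected graph $G$ with chromatic number $\chi$ satisfies
\[
 \B_{q,2}(G)\le\max\{\chi,\lceil\chi/2\rceil+q+1\}.
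\]
\end{theorem}

The next result shows that an additive term linear in $t$ is needed, however
highly connected $G$ is, and that the connectivity hypothesis cannot be
weakened.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $r\ge2t$ and $q\ge\lceil r/2\rceil$. For every $N\ge t$ there is
an $N$-connected graph $G$ with $\chi(G)=r$ and
$\B_{q,t}(G)\ge\lceil r/2\rceil+q+t-1$. The same inequality holds for the
complete graph $K_r$.
\item[(b)] For $t\ge2$, the $(2t-2)$-edge-connected graph $K_{2t-1}$ satisfies
$\B_{q,t}(K_{2t-1})\ge2q+1$. Hence no bound of the form $q+f(\chi,t)$ holds for
all $(2t-2)$-edge-connected graphs.
\end{enumerate}
\end{theorem}

Suppose that $q\ge\lceil\chi/2\rceil$. By (a), Theorem~\ref{thm:two} is sharp
for every $\chi\ge4$. Theorem~\ref{thm:main} is sharp for every $t$ when
$\chi\in\{2t,2t+1\}$, and it is within $\lceil t/2\rceil$ of the best possible
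bound when $\chi\ge5t$. We do not determine the optimal additive term for
$t\ge3$ in general.

\begin{corollary}\label{cor}
Let $G$ be a graph with chromatic number $\chi$.
\begin{enumerate}
\item[(a)] If $G$ is $(2t-1)$-edge-connected and
$\chi\ge\max\{q+4t-1,\,2q+3t-2\}$, then $\B_{q,t}(G)=\chi$. For $t=2$ it is
enough that $\chi\ge2q+2$.
\item[(b)] If $G$ is $(4s-1)$-edge-connected, then it has $s$ edge-disjoint
spanning trees whose union $H$ satisfies
$\BBC_q(G,H)\le\max\{\chi,\lceil\chi/2\rceil+q+4s-1\}$.
\item[(c)] If $G$ is planar and $3$-edge-connected, then $\B_{q,2}(G)\le q+3$.
This is sharp for every $q\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:two},
respectively, equal $\chi$. For (b), apply Theorem~\ref{thm:main} with $t=2s$,
and use the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte} that a
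$2s$-edge-connected graph has $s$ edge-disjoint spanning trees. Part (c) follows
from Theorem~\ref{thm:two} and the Four Color Theorem. It is sharp for $K_4$ by
Theorem~\ref{thm:lower}(a).
\end{proof}

\paragraph{Method.}
For Theorem~\ref{thm:main} we first find $2t$ color classes whose incident edges
contain at least $2t$ edges of each cut, or else the whole cut. These classes
get the $t$ lowest and the $t$ highest colors. A maximum cut argument then
decides which vertices are low and which are high. The difficulty is that
exchanging low and high on one side of a cut can make the coloring improper. We
arrange $t$ ways to make the exchange, so that only backbone edges can obstruct
them and each backbone edge obstructs at most one. The idea of permuting colors
on one side of a small cut is classical, from the proof that critical graphs are
highly edge-connected. Cyclic shifts across a cut are also used in~\cite{BHKY}.

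\section{Two recoloring lemmas}

Let $F$ be a graph whose vertices are colors. Given a coloring $c$ of another
graph, call an edge $uv$ an \emph{$F$-edge} if $c(u)c(v)\in E(F)$. The first
lemma is a general form of the Kempe change argument of~\cite{ACS}.

\begin{lemma}\label{lem:grow}
Let $F$ and $J$ be connected graphs, let $c:V(J)\to V(F)$ be a proper coloring
of $J$, and let $\emptyset\ne R\subseteq V(J)$. There is a proper coloring
$V(J)\to V(F)$ that agrees with $c$ on $R$ and in which every vertex is joined
to $R$ by a path of $F$-edges.
\end{lemma}

\begin{proof}
Let $T\supseteq R$ be the set of vertices joined to $R$ by a path of $F$-edges.
Suppose that $T\ne V(J)$, and fix an edge $uv$ with $u\in T$ and $v\notin T$.
While no edge leaving $T$ is an $F$-edge, do the following. The current colors
of $u$ and $v$ are at distance at least $2$ in $F$. Let $\alpha$ be the color of
$v$, and let $\beta$ be the next color on a shortest path in $F$ from $\alpha$
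to the color of $u$. Interchange $\alpha$ and $\beta$ on $V(J)\setminus T$.

The coloring stays proper, because no edge leaving $T$ had its ends colored
$\alpha$ and $\beta$. The distance in $F$ between the colors of $u$ and $v$
drops by one. So after finitely many steps some edge leaving $T$ is an $F$-edge.
No color in $T$ has changed, so the set of vertices joined to $R$ by $F$-edges
has grown. Repeat until it is $V(J)$.
\end{proof}

The second lemma applies the first repeatedly, in the manner of the successive
spanning forests of Nagamochi and Ibaraki~\cite{NI}. Color classes may be empty.

\begin{lemma}\label{lem:classes}
Let $G$ be $r$-colorable and let $1\le s\le r$. Then $G$ has a proper coloring
with classes $V_1,\dots,V_r$ such that the set $W$ of edges with an end in
$V_1\cup\dots\cup V_s$ satisfies
\[
 |W\cap\delta(S)|\ge\min\{s,d_G(S)\}\qquad\text{for every }S\subseteq V(G).
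\]
\end{lemma}

\begin{proof}
Start with a proper coloring from $[1,r]$. For $i=1,\dots,s$ in turn, let
$G_i=G-(V_1\cup\dots\cup V_{i-1})$, which is colored from $[i,r]$. Apply
Lemma~\ref{lem:grow} to each component of $G_i$, taking $R$ to be a single
vertex and $F$ to be the star on $[i,r]$ with center $i$. Let $V_i$ be the
resulting class of color $i$, and let $W_i$ be the set of edges of $G_i$ with an
end in $V_i$. Then $W_i$ contains a spanning tree of every component of $G_i$.
After step $s$, let $V_{s+1},\dots,V_r$ be the remaining classes.

The sets $W_1,\dots,W_s$ are disjoint subsets of $W$. If $\delta(S)\subseteq W$,
the inequality holds. Otherwise, an edge of $\delta(S)\setminus W$ lies in every
$G_i$. Its ends are joined by a path in each $W_i$, so each $W_i$ meets
$\delta(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $r=\max\{\chi,2t\}$ and $k=\max\{\chi,K+q-1\}$. Since $K\ge2t$, we have
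$k\ge r$. We first choose integers $m,z\ge0$ such that
\begin{equation}\label{eq:par}
 r=2t+2m+z,\qquad 2t+m+z\le K,\qquad\text{and}\qquad
 m=0\ \text{ or }\ t\le m=K-3t.
\end{equation}
If $r\le4t$, then $K=r$, and we take $m=0$ and $z=r-2t$. If $r>4t$, take
$m=K-3t\ge t$ and $z=r-2t-2m$. In this case $2K\ge r+3t$ gives $z\le t$, so
$2t+m+z\le K$. Also $z\ge0$, because $z=r-4t$ if $K=4t$, and $z\ge t-1$ if
$K=\lceil(r+3t)/2\rceil$.

Apply Lemma~\ref{lem:classes} with $s=2t$. Let $X$ be the union of the first
$2t$ classes, let $Y$ be the union of the next $2m$ classes, and let
$Z_1,\dots,Z_z$ be the remaining classes. These sets stay fixed from now on. The
set $W$ of edges with an end in $X$ satisfies
\begin{equation}\label{eq:W}
 |W\cap\delta(S)|\ge\min\{2t,d_G(S)\}\qquad\text{for every }S\subseteq V(G).
\end{equation}

\paragraph{Step 1: the backbone.}
A \emph{configuration} assigns
\begin{itemize}
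\item a \emph{side}, low or high, to every vertex of $G$;
\item a \emph{level} $\ell(v)\in[1,t]$ to every $v\in X$;
\item a \emph{level} $\ell(v)\in[t+1,t+m]$ to every $v\in Y$;
\end{itemize}
in such a way that no two adjacent vertices of $X\cup Y$ have both the same side
and the same level. Configurations exist, since $G[X]$ is $2t$-colorable and
$G[Y]$ is $2m$-colorable.

Call an edge $uv$ \emph{good} if its ends are on opposite sides and either
\[
 uv\in W,\qquad\text{or}\qquad u,v\in Y\ \text{ and }\ \ell(u)+\ell(v)\le3t+m.
\]
Choose a configuration that maximizes the number of good edges \emph{in $W$}.
Let $H$ be the spanning subgraph formed by \emph{all} its good edges. Clearly
$H$ is bipartite.

\paragraph{Step 2: $t$ permutations of the levels.}
For each $a\in[1,t]$, define a permutation $\pi_a$ of $[1,t+m]$ as follows.
\begin{itemize}
\item For $i\in[1,t]$, let $\pi_a(i)$ be the $j\in[1,t]$ with
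$i+j\equiv a\pmod t$.
\item For $i\in[1,m]$, let $\pi_a(t+i)=t+j$, where $j\in[1,m]$ and
$i+j\equiv a\pmod m$.
\end{itemize}
Each $\pi_a$ preserves $[1,t]$ and $[t+1,t+m]$. Since $m=0$ or $m\ge t$, we have:
\begin{enumerate}
\item[(P1)] for every level $\ell$, the values
$\pi_1(\ell),\dots,\pi_t(\ell)$ are distinct;
\item[(P2)] $\ell+\pi_a(\ell)\le3t+m$ for every $\ell\in[t+1,t+m]$ and every $a$.
\end{enumerate}
To see (P2), note that $2\le i+j\le2m$ and $1\le a\le t\le m$. Hence
$i+j\in\{a,m+a\}$, and so $i+j\le m+t$.

\paragraph{Step 3: the cut condition.}
Suppose that some $S$ violates~\eqref{eq:cuts}, and put $g=d_H(S)$. Then $g<t$
and $2g<d_G(S)$. By~\eqref{eq:W},
\begin{equation}\label{eq:gain}
 |W\cap\delta(S)|>2g.
\end{equation}
The \emph{$a$-flip} changes the side of every vertex of $S$, and applies $\pi_a$
to the level of every vertex of $S\cap(X\cup Y)$. We claim that some $a$-flip
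produces a configuration.

A flip acts bijectively on the pairs (side, level), so it creates no conflict on
an edge with both ends in $S$. It also creates none outside $S$. Suppose that
the $a$-flip creates a conflict on an edge $uv$ with $u\in S$ and $v\notin S$.
Then, before the flip, $u$ and $v$ are on opposite sides and
$\ell(v)=\pi_a(\ell(u))$. In particular $u,v$ are both in $X$ or both in $Y$. In
either case $uv$ is good before the flip, using (P2) in the second case. By
(P1), the edge $uv$ gives a conflict for only one value of $a$. Since
$\delta(S)$ contains only $g<t$ good edges, some $a$-flip creates no conflict.
This proves the claim.

An edge of $W$ is good exactly when its ends are on opposite sides. So this flip
keeps the status of every edge of $W\setminus\delta(S)$ and reverses the status
of every edge of $W\cap\delta(S)$. At most $g$ edges of $W\cap\delta(S)$ are
good before the flip. By~\eqref{eq:gain}, more than $g$ are good after it. This
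contradicts the choice of the configuration and proves~\eqref{eq:cuts}.

\paragraph{Step 4: the coloring.}
Put $y=t+m$, so that $k\ge r=2y+z$. For $v\in X\cup Y$, let $c(v)=\ell(v)$ if
$v$ is low, and let $c(v)=k+1-\ell(v)$ if $v$ is high. This colors $G[X\cup Y]$
properly, using the disjoint intervals $[1,y]$ and $[k+1-y,k]$.

The intervals $[y+1,y+z]$ and $[k+1-y-z,k-y]$ both have $z$ elements and both
lie in $[y+1,k-y]$. They may overlap. List them as $\alpha_1,\dots,\alpha_z$ and
$\beta_1,\dots,\beta_z$ respectively, so that each common element has the same
index in both lists. Then the sets $\{\alpha_j,\beta_j\}$ are pairwise disjoint.
Give color $\alpha_j$ to the low vertices of $Z_j$, and color $\beta_j$ to its
high vertices. Each $Z_j$ is independent, so $c$ is a proper coloring of $G$
from $[1,k]$.

Let $uv\in E(H)$, with $u$ low and $v$ high. Both $c(u)$ and $k+1-c(v)$ are at
most $y+z$. If $uv\in W$, one of them is at most $t$, so their sum is at most
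$2t+m+z\le K$. Otherwise $u,v\in Y$, so $m>0$, and their sum is at most
$3t+m=K$. Here we used~\eqref{eq:par}. In both cases
\[
 c(v)-c(u)\ge k+1-K\ge q.
\]
Thus $\BBC_q(G,H)\le k$. \qed

\section{Proof of Theorem~\ref{thm:two}}

If $\chi=2$, take $H=G$ and use the colors $1$ and $q+1$. If $\chi\in\{3,4\}$,
then Theorem~\ref{thm:main} with $t=2$ gives the required bound $q+3$. So assume
that $\chi\ge5$, and put
\[
 x=\lceil\chi/2\rceil\ge3,\qquad k=\max\{\chi,x+q+1\}\ge2x-1.
\]
Call the colors in $[1,x]$ \emph{low}, the colors in $[k+1-x,k]$ \emph{high},
and the colors $1,2,k-1,k$ \emph{extreme}. If $k=2x-1$, then the color $x$ is
both low and high, and it is not extreme. In all other cases no color is both
low and high. There are $\min\{k,2x\}\ge\chi$ colors that are low or high.
Throughout this section, \emph{coloring} means a proper coloring of $G$ with
these colors.

Let $F$ be the graph on these colors in which $1$ and $2$ are joined to all high
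colors, and $k-1$ and $k$ are joined to all low colors. Call an edge of $G$
\emph{good} if it is an $F$-edge. The colors at the ends of a good edge differ
by at least $k-1-x\ge q$. It therefore suffices to find a coloring whose good
edges form a $2$-edge-connected spanning subgraph.

Put $A=\{1,k\}$. Every color has a neighbor in $F$ that belongs to $A$, and
$F-A$ is connected.

\begin{lemma}\label{lem:flip}
Consider a coloring and a set $S\subseteq V(G)$. Suppose that every edge of
$\delta(S)$ has an end with an extreme color, and that at most one edge of
$\delta(S)$ is good. Then $S$ can be recolored so that the set of vertices with
extreme colors is unchanged, every edge outside $\delta(S)$ keeps its status,
and every edge of $\delta(S)$ that was not good becomes good.
\end{lemma}

\begin{proof}
Let $\varphi_0(\gamma)=k+1-\gamma$. Let $\varphi_1$ agree with $\varphi_0$ on
the non-extreme colors, and let it interchange $1$ with $k-1$ and $2$ with $k$.
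Both maps exchange the low colors with the high colors and preserve the set of
extreme colors. Hence both are automorphisms of $F$. We apply one of them to the
colors in $S$.

An edge of $\delta(S)$ that is not good has an extreme end, so its ends are both
low or both high. Under either map it gets one low end and one high end, and it
still has an extreme end. So it becomes good, and in particular its ends get
different colors.

It remains to keep the coloring proper on the good edge $uv\in\delta(S)$, if
there is one. Say $u\in S$. If $\varphi_0(c(u))\ne c(v)$, use $\varphi_0$.
Otherwise $c(u)$ and $c(v)$ are both extreme, since one of them is. Then
$\varphi_1(c(u))\ne\varphi_0(c(u))=c(v)$, and we use $\varphi_1$.
\end{proof}

For $U\subseteq V(G)$, a \emph{good component of $U$} is the vertex set of a
component of the graph on $U$ formed by the good edges of $G[U]$.

\begin{lemma}\label{lem:ear}
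Consider a coloring and a set $R\subseteq V(G)$. Let $U$ be the vertex set of a
component of $G-R$, and suppose that at least three edges join $U$ to $R$. Then
$U$ can be recolored so that some good component of $U$ has at least two good
edges to $R$.
\end{lemma}

\begin{proof}
We consider only colorings that agree with the given one outside $U$. All edges
leaving $U$ go to $R$. Suppose, for a contradiction, that
\begin{equation}\tag{$*$}
 \text{in every such coloring, each good component of $U$ has at most one good
 edge to $R$.}
\end{equation}

\emph{Step 1. There is a coloring with the following property:}
\begin{quote}
$(\dagger)$\quad if an edge has an end in $U$ and has no end with an extreme
color, then both its ends lie in the same good component of $U$.
\end{quote}

Order $U$ so that each vertex has a neighbor in $R$ or an earlier neighbor in
$U$. Choose a coloring for which the indicator vector of
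\[
 P=\{v\in U:c(v)\in A\}
\]
is lexicographically largest with respect to this order.

Consider the subgraph induced by the vertices of $R\cup U$ whose colors are not
in $A$. Apply Lemma~\ref{lem:grow} to each component $J$ of this subgraph, with
the color graph $F-A$. As the root set take $V(J)\cap R$ if this is nonempty,
and any single vertex of $J$ otherwise. The coloring of $G$ stays proper, and
neither $P$ nor the colors outside $U$ change.

If no component $J$ meets both $R$ and $U$, then every $J$ that meets $U$ lies
in one good component of $U$. In that case $(\dagger)$ holds. Otherwise there is
now a good edge $e$ between $U$ and $R$ with neither end colored from $A$. We
show that this contradicts $(*)$.

Consider each component $Q$ of $G[P]$. If $Q$ has a neighbor in $R$ colored from
$A$, then the edge to that neighbor has colors $1$ and $k$ and is good. In this
case leave $Q$ unchanged. Otherwise no neighbor of $Q$ outside $Q$ is colored
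from $A$, so we may interchange $1$ and $k$ on $Q$. The first vertex of $Q$ has
an edge to $R$ or to an earlier vertex of $U$. Make the interchange if it is
needed to make this edge good. After all these changes, $P$ is the same, $e$ is
still good, and
\begin{equation}\label{eq:link}
 \text{each component $Q$ of $G[P]$ has a good edge to $R$ or to a vertex
 preceding all of $Q$.}
\end{equation}

Call a good edge an \emph{$A$-edge} if it has an end colored from $A$. Let $S$
be the set of vertices of $U$ that are not joined to $R$ by a path of $A$-edges.
No $A$-edge leaves $S$. Suppose that $S\neq\emptyset$, and let $v$ be its first
vertex.
\begin{itemize}
\item Suppose that $v\in P$. All edges of $G[P]$ are $A$-edges, so the component
$Q$ of $G[P]$ containing $v$ lies in $S$. Then~\eqref{eq:link} gives an $A$-edge
leaving $S$, a contradiction.
\item Suppose that $v\notin P$. Let $\gamma=c(v)$, and choose $\alpha\in A$
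adjacent to $\gamma$ in $F$. Interchange $\alpha$ and $\gamma$ on $S$. The
coloring stays proper, as no $A$-edge leaves $S$. The vertices before $v$ keep
their colors, and $v$ gets a color in $A$. This contradicts the choice of $P$.
\end{itemize}
Hence $S=\emptyset$. In particular, the end of $e$ in $U$ is joined to $R$ by a
path of $A$-edges. Stop this path at its first vertex in $R$. Its last edge
differs from $e$, because $e$ is not an $A$-edge. So one good component of $U$
has two good edges to $R$, contrary to $(*)$. This completes Step~1.

\medskip
\emph{Step 2.} Among the colorings that satisfy $(\dagger)$, take one with the
fewest good components of $U$. Let $S$ be one of these components. By
$(\dagger)$, every edge of $\delta(S)$ has an end with an extreme color. By
$(*)$, at most one edge of $\delta(S)$ is good. Recolor $S$ as in
Lemma~\ref{lem:flip}. All good edges of $G[U]$ stay good, since none of them is
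in $\delta(S)$. The set of vertices with extreme colors is unchanged. So
$(\dagger)$ still holds.

If $S\ne U$, there is an edge between $S$ and $U\setminus S$, because $G[U]$ is
connected. This edge has become good, so the number of good components has
dropped, a contradiction. If $S=U$, then at least two of the edges from $U$ to
$R$ were not good. They have become good, and $U$ is still a single good
component. This contradicts $(*)$.
\end{proof}

We now prove Theorem~\ref{thm:two} by adding ears. We maintain a coloring and a
subgraph $H$ of good edges that is either a single vertex or $2$-edge-connected.
Start with any coloring and any vertex. Suppose that $R=V(H)$ is not all of
$V(G)$, and let $U$ be the vertex set of a component of $G-R$. As $G$ is
$3$-edge-connected, Lemma~\ref{lem:ear} applies. After recoloring $U$, there are
two distinct good edges from $U$ to $R$ whose ends in $U$ are joined by a path
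of good edges in $G[U]$, possibly of length zero. Add this path and the two
edges to $H$. The new subgraph is $2$-edge-connected and has more vertices. Its
old edges are still good, since no color in $R$ has changed. Repeat until $H$ is
spanning. \qed

\section{Proof of Theorem~\ref{thm:lower}}

(a) Start with the complete $r$-partite graph with parts $A_1,\dots,A_r$, each
of size $N$. For each pair $i<j$, add a new clique $Q_{ij}$ on $r$ vertices.
Join one vertex of $Q_{ij}$ to all of $A_j$, and join its other $r-1$ vertices
to all of $A_i$. Call the resulting graph $G$.

Deleting fewer than $N$ vertices leaves every part nonempty, so $G$ is
$N$-connected. To color $G$, give color $h$ to $A_h$. In $Q_{ij}$, give color
$i$ to the vertex joined to $A_j$, and give the other $r-1$ colors to the other
vertices. Thus $\chi(G)=r$.

Put $x=\lceil r/2\rceil$ and $k=x+q+t-2$. Let $c$ be a $q$-backbone
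$k$-coloring of $(G,H)$, for some spanning subgraph $H$. It suffices to find a
vertex of degree less than $t$ in $H$.

Let $O=[1,t-1]\cup[k-t+2,k]$. Different parts use disjoint sets of colors, and
$|O|\le2t-2\le r-2$. So there are $i<j$ such that no color of $O$ appears on
$A_i\cup A_j$. The clique $Q_{ij}$ uses $r\ge2x-1$ colors, so it has a vertex
$v$ with color $\gamma\in[x,k+1-x]$. The colors at distance at least $q$ from
$\gamma$ form the set
\[
 D=[1,\gamma-q]\cup[\gamma+q,k].
\]
We have $\gamma-q\le t-1$ and $\gamma+q\ge k-t+2$. So $D\subseteq O$, and each
of the two intervals has at most $t-1$ elements. If both are nonempty, then
$|D|=k-2q+1=x-q+t-1\le t-1$. Hence $|D|\le t-1$ in every case.

Every neighbor of $v$ in $H$ has a color in $D\subseteq O$, and so lies in
$Q_{ij}$. These neighbors have distinct colors, so there are at most $t-1$ of
them. The same choice of $v$ and the same count prove the inequality for $K_r$.

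\medskip
(b) In a $q$-backbone $2q$-coloring, every backbone edge joins a color in
$[1,q]$ to a color in $[q+1,2q]$. So the backbone is bipartite. A bipartite
graph on $2t-1$ vertices has a vertex of degree at most $t-1$, and therefore is
not $t$-edge-connected. \qed

\section{An open question}

Does every $(2t-1)$-edge-connected graph $G$ satisfy
\[
 \B_{q,t}(G)\le\max\{\chi(G),\lceil\chi(G)/2\rceil+q+t-1\}\,?
\]
By Theorem~\ref{thm:lower}(a), the term $t-1$ would be best possible. The answer
is yes for $t=1$ by Theorem~A, and for $t=2$ by Theorem~\ref{thm:two}. For all
$t$, Theorem~\ref{thm:main} gives the inequality with at most $t$ further
colors, and with at most $\lceil t/2\rceil$ further colors when $\chi(G)\ge5t$.

\end{document}
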